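\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{srmk}{Remarks}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\T}{{\cal T}}
\newcommand{\fact}[1]{\medskip\noindent{\bf Fact #1:}\ }

\title{THE SMALLEST TREE-ARROWING GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of R\"odl and Voigt in ZFC: if $\lambda$ is infinite and $\kappa=(2^\lambda)^+$, then some graph with $\kappa$ vertices contains an induced monochromatic $\kappa$-regular tree whenever its edges are coloured with $\lambda$ colours. More generally, we find the least size of such a graph, for this tree and for its transitive closure, for all infinite $\kappa$ and $\lambda$. A covering hypothesis is used when $2^\lambda<\cf\kappa<\kappa$. If $V=L$, the conjecture does not extend to all graphs lying between the two trees.
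\end{abstract}

\section{Introduction}

For graphs $G,H$ and a cardinal $\lambda$ we write
\[ G\rightarrow(H)^2_\lambda \]
if, however $\lambda$ colours are assigned to the edges of $G$, some induced subgraph of $G$ is isomorphic to $H$ and uses only one colour. Let $r(H,\lambda)$ be the least cardinality of such a $G$. Hajnal \cite{Ha} showed that $G$ exists whenever $H$ is finite. The statement that it always exists is independent of ZFC, by results of Hajnal and Komj\'ath \cite{HK} and Shelah \cite{Sh}. For the open problem concerning countable $H$, see \cite[Question 4.15]{Re}.

R\"odl and Voigt \cite{RV} considered the $\kappa$-regular tree $\T_\kappa$. For infinite $\lambda$ they obtained $r(\T_\kappa,\lambda)=\kappa$ when $\cf\kappa>2^{2^\lambda}$, and conjectured the same for $\kappa=(2^\lambda)^+$, the least possible value. The conjecture was studied by Komj\'ath and Milner \cite{KM}.\footnote{Our account of the earlier work follows \cite{SM}; we have not had access to \cite{KM}. No novelty is claimed for versions of the conjecture which assume GCH or a diamond principle.} Later Shelah and Milner \cite{SM} used club guessing to prove its analogue for the transitive tree $\T(\kappa)$. They remarked that their argument covers every regular $\kappa$ such that $|\alpha|^\lambda<\kappa$ for all $\alpha<\kappa$.

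Here we prove the conjecture itself. For both trees we need only that $\kappa$ be regular and greater than $2^\lambda$. We go on to compute $r(\T_\kappa,\lambda)$ and $r(\T(\kappa),\lambda)$ for the other infinite $\kappa$, with an extra hypothesis in one singular case. One would like a common extension to every graph between $\T_\kappa$ and $\T(\kappa)$. The last section shows that this is false in $L$, and that a finite graph is already an obstruction.

\section{Preliminaries}

Throughout, $\kappa$ and $\lambda$ are infinite cardinals and $\theta=(2^\lambda)^+$. A {\it node\/} is a finite increasing sequence of ordinals below $\kappa$. Deleting the last term of a nonempty node $t$ gives its {\it parent\/} $t_*$. Both trees have the nodes as vertices. In $\T_\kappa$ each nonempty node is joined to its parent, and in $\T(\kappa)$ it is joined to all its proper initial segments. Fix a listing of the nodes in order type $\kappa$ in which parents precede their children.

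Our results are as follows.

\begin{theorem}\label{main}
If $\kappa>2^\lambda$ is regular, then $r(\T_\kappa,\lambda)=r(\T(\kappa),\lambda)=\kappa$.
\end{theorem}

\begin{theorem}\label{table}
Let $\kappa,\lambda$ be infinite. If $2^\lambda<\cf\kappa<\kappa$, assume also
\begin{equation}\tag{$*$}
\cf\big([\nu]^{\le\cf\kappa},\subseteq\big)<\kappa\quad\text{for all }\nu<\kappa .
\end{equation}
Then
\[
r(\T_\kappa,\lambda)=\begin{cases}
\kappa&\text{if }\cf\kappa>2^\lambda,\\
\max(\kappa,\lambda)^{++}&\text{if }\cf\kappa\le\lambda\text{ and }\kappa<2^\lambda,\\
\kappa^+&\text{otherwise,}
\end{cases}
\]
and
\[
r(\T(\kappa),\lambda)=\begin{cases}
\kappa&\text{if }\cf\kappa>2^\lambda,\\
\max(\kappa,2^\lambda)^+&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{finite}
There is a bipartite graph $H$ with $512$ vertices such that, if $V=L$, then $r(H,\lambda)>(2^\lambda)^+$ for every infinite $\lambda$.
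\end{theorem}

\begin{srmk}
1. For $\kappa$ in the range concerned, $(*)$ holds if $\kappa$ is a strong limit. It also holds if $0^\#$ does not exist, since Jensen's covering lemma (see \cite{De}) then bounds the displayed cofinality by $\nu^+$ for infinite $\nu$. We have not been able to remove $(*)$. Without it, Theorem~\ref{main} shows that each of the two numbers is $\kappa$ or $\kappa^+$.

2. Place the graph $H$ of Theorem~\ref{finite} on nodes of even length along one branch. We see that, in $L$, adding finitely many edges of $\T(\theta)$ to $\T_\theta$ can produce a graph $\T$ with $r(\T,\lambda)>\theta$.
\end{srmk}

We use elementary submodels in the manner of \cite{BHT}. A {\it model\/} is an elementary submodel of $H(\Omega)$ for a sufficiently large regular $\Omega$. Call a model $M$ {\it closed\/} if $|M|=2^\lambda$, $2^\lambda+1\subseteq M$ and ${}^\lambda M\subseteq M$. For such a model, $M\cap\theta$ is an ordinal. If $\kappa\ge\theta$ is regular, the union of a suitable chain of length $\lambda^+$ gives a closed model which contains any prescribed parameter and satisfies $\cf(\sup(M\cap\kappa))=\lambda^+$.

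Inequalities between ordinal-valued functions, strict or not, are meant to hold at every argument. The first lemma is a familiar consequence of the Erd\H os--Rado theorem \cite{ER}.

\begin{lemma}\label{mono}
Given ordinal-valued functions $f_\alpha$ $(\alpha<\theta)$ on $\lambda$, there is a cofinal $W\subseteq\theta$ such that $f_\alpha\le f_\beta$ for all $\alpha<\beta$ in $W$.
\end{lemma}

\begin{proof}
Take a closed model $M$ containing the sequence, and put $\delta=M\cap\theta$. Let $b(\zeta)$ be the least of the values $f_\alpha(\zeta)$, $\alpha<\delta$, which exceeds $f_\delta(\zeta)$. If there is none, let $b(\zeta)$ be an ordinal in $M$ above all values of all the functions. Then $b\in M$, so $A=\{\alpha:f_\alpha<b\}\in M$. Also $\delta\in A$, and $f_\alpha\le f_\delta$ for $\alpha\in A\cap\delta$. Hence
\[ W=\{\beta\in A: f_\alpha\le f_\beta\text{ for all }\alpha\in A\cap\beta\} \]
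belongs to $M$ and contains $\delta$, so it is cofinal in $\theta$.
\end{proof}

A family $\cal J$ of intervals $[\alpha,\varepsilon)$ in a regular cardinal $\chi$ is {\it large\/} if for unboundedly many $\alpha<\chi$ there are unboundedly many $\varepsilon<\chi$ with $[\alpha,\varepsilon)\in\cal J$.

\begin{lemma}\label{gap}
Let $\nu<\chi$ be infinite cardinals with $\chi$ regular, let $\cal J$ be large, and let $F:\chi\to\chi$ satisfy $F(\varepsilon)>\varepsilon$. Let $M$ be a model with $\chi,{\cal J},F\in M$ and $\nu+1\subseteq M$. Suppose $C$ is a cofinal subset of $\delta=\sup(M\cap\chi)$ and $|C\cap\gamma|<\nu$ for all $\gamma<\delta$. Then for each $\beta<\delta$ there is $[\alpha,\varepsilon)\in{\cal J}\cap M$ such that
\[ \alpha>\beta,\qquad C\cap[\alpha,\varepsilon)\ne\emptyset,\qquad C\cap[\varepsilon,F(\varepsilon))=\emptyset. \]
\end{lemma}

\begin{proof}
Choose $\alpha\in M$ above $\beta$ such that $[\alpha,\varepsilon)\in\cal J$ for unboundedly many $\varepsilon$. Choose $\xi\in M\cap\chi$ such that $[\alpha,\xi)$ meets $C$. In $M$ there is a sequence $\langle\varepsilon_i:i<\nu\rangle$ above $\xi$ with $[\alpha,\varepsilon_i)\in\cal J$ and $F(\varepsilon_k)\le\varepsilon_i$ for $k<i$. The $\nu$ intervals $[\varepsilon_i,F(\varepsilon_i))$ are pairwise disjoint and their union is bounded in $\delta$. So one of them misses $C$.
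\end{proof}

\section{The case $\T=\T_\kappa$}

Let $\kappa>2^\lambda$ be regular. We use the Specker graph $G$ on $\kappa$ (see \cite{ER2}). Its vertices are the increasing triples $a=(a_0,a_1,a_2)$ from $\kappa$. Write $a\prec b$ if
\[ a_0<a_1<b_0<a_2<b_1<b_2, \]
and join $a$ and $b$ when $a\prec b$ or $b\prec a$.

Let $c$ colour the edges with $\lambda$ colours. Call a set $U$ of vertices {\it $\zeta$-rich\/} if for all $a\in U$ and $\gamma<\kappa$ there is $b\in U$ with $a\prec b$, $b_1>\gamma$ and $c(a,b)=\zeta$. The first half of Theorem~\ref{main} follows from two facts.

\fact{A} There is a nonempty $\zeta$-rich set for some $\zeta<\lambda$.

\fact{B} A nonempty $\zeta$-rich set contains an induced $\T_\kappa$ of colour $\zeta$.

\begin{proof}[Proof of Fact B]
Choose vertices $a^t$ in the set by recursion along the listing of the nodes. The first choice is arbitrary. Afterwards we require that $a^{t_*}\prec a^t$, that this edge have colour $\zeta$, and that $a^t_1$ exceed all ordinals used earlier. This is possible as $\kappa$ is regular.

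The intervals $(a^t_1,a^t_2)$ are pairwise disjoint. Suppose $s$ is listed before $t$ and $a^s,a^t$ are adjacent. Then $a^s\prec a^t$, so $a^t_0$ lies in the interval of $s$. It also lies in the interval of $t_*$. Hence $s=t_*$.
\end{proof}

\begin{proof}[Proof of Fact A]
Suppose not, and fix $\zeta$. Delete the vertices one at a time, always taking a vertex which witnesses that the set still present is not $\zeta$-rich. Eventually every vertex $a$ is deleted, say at stage $\rho(a)(\zeta)$. Taking the supremum of the $\lambda$ witnessing bounds for $a$, we obtain $F(a)<\kappa$ such that
\begin{equation}\label{rank}
a\prec b,\quad b_1>F(a),\quad c(a,b)=\zeta\quad\Longrightarrow\quad \rho(b)(\zeta)<\rho(a)(\zeta).
\end{equation}
By regularity there is $X\subseteq\kappa$ of order type $\theta$ such that $F(a)<x$ whenever $a$ is a triple from $X$ and $a_2<x\in X$. We shall contradict (\ref{rank}) by finding triples $a\prec b$ from $X$ with $\rho(a)\le\rho(b)$.

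Apply Lemma~\ref{mono} to each variable in turn. For $x<y$ in $X$, choose a cofinal $W_{xy}\subseteq X$ above $y$ on which $z\mapsto\rho(x,y,z)$ is nondecreasing. With pointwise operations, put
\[ \rho'(x,y)=\sup\{\rho(x,y,z)+1:z\in W_{xy}\}. \]
For $x\in X$, choose a cofinal $W_x\subseteq X$ above $x$ on which $y\mapsto\rho'(x,y)$ is nondecreasing, and put
\[ \rho''(x)=\sup\{\rho'(x,y):y\in W_x\}. \]
Finally choose a cofinal $W\subseteq X$ on which $\rho''$ is nondecreasing.

Pick $a_0<a_1<b_0<a_2$ with $a_0,b_0\in W$, $a_1\in W_{a_0}$ and $a_2\in W_{a_0a_1}$. Then
\[ \rho(a)<\rho'(a_0,a_1)\le\rho''(a_0)\le\rho''(b_0). \]
So for each $\zeta$ we have $\rho(a)(\zeta)<\rho'(b_0,y)(\zeta)$ for all sufficiently large $y\in W_{b_0}$. Since $\cf\theta>\lambda$, there is $b_1\in W_{b_0}$ above $a_2$ with $\rho(a)<\rho'(b_0,b_1)$. The same reasoning gives $b_2\in W_{b_0b_1}$ with $\rho(a)<\rho(b)+1$, as required.
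\end{proof}

\section{The case $\T=\T(\kappa)$}

Again let $\kappa>2^\lambda$ be regular. The game below and the division of the proof into two facts are adapted from \cite{SM}. The graph is different, and Lemma~\ref{gap} takes the place of club guessing.

For each $\delta<\kappa$ of cofinality $\lambda^+$, fix any cofinal $C_\delta\subseteq\delta$ of order type $\lambda^+$. The vertices of $G$ are the increasing triples $v=(\beta,\delta,\varepsilon)$ from $\kappa$ with $\cf\delta=\lambda^+$. Put
\[ P(v)=C_\delta\setminus\beta,\qquad I(v)=[\delta,\varepsilon), \]
and join $u,v$ if $I(u)$ meets $P(v)$ or $I(v)$ meets $P(u)$.

Given a $\lambda$-colouring $c$ of the edges and $\zeta<\lambda$, define a game $\Gamma_\zeta$. In round $n<\omega$, player I names $\gamma_n<\kappa$, with $\gamma_n\ge\varepsilon_{n-1}$ if $n>0$. Player II replies with a vertex $v_n=(\beta_n,\delta_n,\varepsilon_n)$ which is joined in colour $\zeta$ to every $v_m$ with $m<n$, and which satisfies
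\begin{equation}\label{legal}
\delta_n\ge\gamma_n,\qquad P(v_n)\subseteq\bigcup_{m\le n}[\gamma_m,\varepsilon_m).
\end{equation}
Player II wins if she can always move. The game is closed for her, so it is determined.

\fact{A} Player II has a winning strategy in some $\Gamma_\zeta$.

\fact{B} Such a strategy yields an induced $\T(\kappa)$ of colour $\zeta$.

\begin{proof}[Proof of Fact B]
Treat the nodes in the order of the listing. At $t$, extend the play attached to $t_*$ by one round, or start a play if $t$ is empty. Let I name the supremum $\gamma_t$ of all earlier $\varepsilon_s$, and let $v_t=(\beta_t,\delta_t,\varepsilon_t)$ be the reply given by the strategy.

Comparable nodes receive vertices joined in colour $\zeta$. The blocks $B_t=[\gamma_t,\varepsilon_t)$ are pairwise disjoint, and $I(v_t)\subseteq B_t$. By (\ref{legal}), $P(v_t)$ is covered by the blocks of the initial segments of $t$. So incomparable nodes receive distinct nonadjacent vertices.
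\end{proof}

\begin{proof}[Proof of Fact A]
Otherwise I has a winning strategy $\tau_\zeta$ for each $\zeta$. Let $\beta^*<\kappa$ bound their opening moves. Choose $F(\varepsilon)\in(\varepsilon,\kappa)$ bounding all their replies to sequences of vertices whose coordinates are at most $\varepsilon$. Take a closed model $M$ containing all these objects, such that $\delta^*=\sup(M\cap\kappa)$ has cofinality $\lambda^+$.

Choose $\varepsilon^*\in(\delta^*,\kappa)$ above every bounded subset of $\kappa$ of the form $\{\varepsilon:(\beta^*,\delta^*,\varepsilon)\in A\}$ with $A\in M$. Put $v^*=(\beta^*,\delta^*,\varepsilon^*)$, and let $\cal U$ consist of the sets of vertices $A\in M$ with $v^*\in A$.

For $A\in\cal U$, the family $\{[\delta,\varepsilon):(\beta^*,\delta,\varepsilon)\in A\}$ is large. Indeed, the set of those $\delta$ which occur with unboundedly many $\varepsilon$ belongs to $M$ and contains $\delta^*$, so it is unbounded in $\kappa$. Call a vertex $u=(\beta^*,\delta,\varepsilon)\in M$ {\it suitable\/} if it is adjacent to $v^*$ and
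\[ P(v^*)\cap[\varepsilon,F(\varepsilon))=\emptyset. \]
By Lemma~\ref{gap} with $\nu=\lambda^+$, every $A\in\cal U$ has a suitable member. Since $\cal U$ is closed under intersections of $\lambda$ sets, there is one $\zeta$ such that every $A\in\cal U$ has a suitable member $u$ with $c(u,v^*)=\zeta$.

Now II can defeat $\tau_\zeta$, playing inside $M$ and keeping $v^*$ a legal move at every round. It is legal in round $0$, as $\gamma_0\le\beta^*$. If it is legal in round $n$, then the set of legal moves belongs to $\cal U$, and II plays a suitable member $v_n$ with $c(v_n,v^*)=\zeta$. Then $\gamma_{n+1}\le F(\varepsilon_n)<\delta^*$, and $P(v^*)$ misses $[\varepsilon_n,\gamma_{n+1})$. So $v^*$ is legal in round $n+1$. This contradiction completes the proof of Theorem~\ref{main}.
\end{proof}

\section{The case $2^\lambda<\cf\kappa<\kappa$}\label{sing}

Put $\mu=\cf\kappa$ and assume $(*)$. We lift Theorem~\ref{main} from $\mu$ to $\kappa$, treating both trees together. Let $K$ be a graph on $\mu$ with $K\to(\T_\mu)^2_\lambda$, or with $K\to(\T(\mu))^2_\lambda$ in the transitive case.

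Choose increasing regular cardinals $\kappa_j>\mu$ $(j<\mu)$ with supremum $\kappa$, and cofinal sets $D_j\subseteq\prod_{i<j}\kappa_i$ with $|D_j|<\kappa_j$. This is done by recursion. With $\nu=\sup_{i<j}\kappa_i$, let $D_j$ consist of the functions $i\mapsto\sup(Y\cap\kappa_i)$, where $Y$ ranges over a cofinal subfamily of $[\nu]^{\le\mu}$ of size less than $\kappa$. Then take $\kappa_j$ large enough.

The vertices of $G$ are the tuples $(j,\xi,f,g)$ with $j<\mu$, $\xi<\kappa_j$ and $f,g\in D_j$. There are $\kappa$ of them. We call $j$ the {\it level\/} of the vertex. There are no edges within a level. For $i<j$, join $(i,\xi',f',g')$ to $(j,\xi,f,g)$ if $ij$ is an edge of $K$ and $f(i)\le\xi'\le g(i)$.

A {\it move of level $j$\/} is a triple $(a,\alpha,u)$, where $a=(j,\xi,f,g)$ is a vertex, $u\in D_{j+1}$, $g\le u|j$ and $\alpha\le\xi\le u(j)$. Its {\it window\/} is $[\alpha,u(j)]$. Fix a $\lambda$-colouring of the edges. A {\it $\zeta$-position\/} is a finite sequence of moves $(a_m,\alpha_m,u_m)$, where $a_m=(j_m,\xi_m,f_m,g_m)$, such that:
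\begin{itemize}
\item the levels increase strictly, and for $m<n$ we have
\begin{equation}\label{promise}
\alpha_m\le f_n(j_m),\qquad g_n|(j_m+1)\le u_m;
\end{equation}
\item the $a_m$ induce a path in the given order (a complete graph in the transitive case), with all edges of colour $\zeta$.
\end{itemize}
Fewer than $\kappa_j$ positions have all their levels below $j$.

The game $\Gamma_\zeta$ starts at the empty position. In each round I names $\gamma<\mu$ and $h\in\prod_{j<\mu}\kappa_j$. Then II must extend the $\zeta$-position by a move $(a,\alpha,u)$ of some level $j\ge\gamma$ with $\alpha\ge h(j)$. She wins if she can always move.

\fact{A} Player II has a winning strategy in some $\Gamma_\zeta$.

\fact{B} In that event $G$ contains the required induced tree in colour $\zeta$.

\begin{proof}[Proof of Fact B]
Call a position {\it good\/} if II can win from it. For good $p$, let $L(p)$ be the set of $j$ such that $p$ has good one-move extensions of level $j$ with $\alpha$ arbitrarily large in $\kappa_j$. This set is cofinal in $\mu$, since otherwise I could exclude all good extensions with one choice of $(\gamma,h)$. As $|D_j|<\kappa_j$, for $j\in L(p)$ we can fix $u_{p,j}\in D_j$ such that $\alpha$ is still unbounded among those extensions which satisfy $u|j\le u_{p,j}$.

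Select the empty position, and then select further good positions by recursion on the level $j$ of their last move. At stage $j$ put
\[ \beta_j=\sup\{u_{p,k}(j):p\text{ selected earlier},\ j<k\in L(p)\}<\kappa_j. \]
For each earlier $p$ with $j\in L(p)$, select $\kappa_j$ good one-move extensions of level $j$ with $u|j\le u_{p,j}$. By a recursion of length $\kappa_j$, arrange that all the new windows are pairwise disjoint and lie above $\beta_j$.

Every selected position now has $\kappa$ selected children. Send each nonempty one to its last vertex. This map is injective because the windows are disjoint. By the definition of a position, it gives the correct edges and colours on comparable pairs.

Let $p,q$ be incomparable, with last vertices $(i,\xi',f',g')$ and $(j,\xi,f,g)$. We show that these are not adjacent, and we may assume $i<j$. Let $q'$ be the shortest initial segment of $q$ whose last level $k$ is at least $i$. If $k=i$, then $q'\ne p$, and by (\ref{promise}) the interval $[f(i),g(i)]$ lies in the last window of $q'$, which omits $\xi'$. If $k>i$, then the parent $q''$ of $q'$ was selected before stage $i$, and
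\[ g(i)\le u_{q'',k}(i)\le\beta_i<\xi'. \]
In both cases there is no edge. Thus the selected extensions of any one nonempty selected position give the required tree.
\end{proof}

\begin{proof}[Proof of Fact A]
Otherwise I has winning strategies $\tau_\zeta$ for all $\zeta$. Let $h^*(j)<\kappa_j$ bound $h(j)$ for all their replies $(\gamma,h)$ to positions whose levels are below $j$. Choose, for all $j<\mu$ at each step,
\begin{align*}
&f^j\in D_j\text{ with }f^j\ge h^*|j,&&\text{and put }\xi^*(i)=\sup_{j>i}f^j(i);\\
&g^j\in D_j\text{ with }g^j\ge\xi^*|j,&&\text{and put }u^*(i)=\sup_{j>i}g^j(i);\\
&u^j\in D_{j+1}\text{ with }u^j\ge u^*|(j+1).
\end{align*}
The suprema are below $\kappa_i$ because $\mu<\kappa_i$. The vertices $a^j=(j,\xi^*(j),f^j,g^j)$ induce a copy of $K$. The triples $(a^j,h^*(j),u^j)$ are moves, and any two of them satisfy (\ref{promise}).

This copy of $K$ contains an induced $\T_\mu$, respectively $\T(\mu)$, of some colour $\zeta$. Player II plays the moves just described along a branch of that tree. She starts at a vertex of sufficiently high level, and then always passes to a child of sufficiently high level. By the choice of $h^*$ this defeats $\tau_\zeta$, a contradiction.
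\end{proof}

\section{The case $\cf\kappa\le2^\lambda$}

One more upper bound is needed. It does not depend on the size of $2^\lambda$.

\begin{theorem}\label{bip}
If $\cf\kappa>\lambda$, there is a bipartite graph $G$ of cardinality $\kappa^+$ with $G\to(\T_\kappa)^2_\lambda$.
\end{theorem}

Let $S=\{\delta<\kappa^+:\cf\delta=\cf\kappa\}$. We use cofinal sets $L_\delta\subseteq\delta$ $(\delta\in S)$ with the following property.
\begin{quote}
$(\dagger)$ For every club $E\subseteq\kappa^+$ there is $\delta\in S\cap E$ as follows. For all $\beta<\delta$ and $Z\in[\kappa^+]^{<\kappa}$ there are $\beta<\beta'<\eta\le\delta$ such that $\eta\in E$, $Z\cap[\beta',\eta)=\emptyset$, and $L_\delta\cap[\beta',\eta)$ is cofinal in $\eta$ and has order type at most $\kappa$.
\end{quote}
If $\kappa$ is regular, any cofinal sets of order type $\kappa$ will do, with $\eta=\delta$.

If $\kappa$ is singular, its cofinality is uncountable, and we use a theorem of Shelah in the form proved in \cite[Theorem 2]{ES}. It gives clubs $C_\delta\subseteq\delta$ of order type $\cf\kappa$, for all but nonstationarily many $\delta\in S$, with two properties. The cofinalities of the nonaccumulation points of $C_\delta$ increase to $\kappa$, and every club of $\kappa^+$ contains $C_\delta$ for stationarily many $\delta$. For each nonaccumulation point $\eta\in C_\delta$ which is a limit ordinal, take a cofinal subset of $(\sup(C_\delta\cap\eta),\eta)$ of order type $\cf\eta$. Let $L_\delta$ be the union of these sets, and choose $L_\delta$ arbitrarily where $C_\delta$ is undefined. Then $(\dagger)$ follows by taking $C_\delta\subseteq E$ and such an $\eta>\beta$ with $\cf\eta>|Z|$.

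One side of $G$ consists of the intervals $[\alpha,\varepsilon)$ with $\alpha\in S$ and $\alpha<\varepsilon<\kappa^+$. The other consists of the {\it tails\/} $L_\delta\setminus\beta$ with $\beta<\delta\in S$. An interval and a tail are joined if they meet.

Fix a $\lambda$-colouring of the edges. A {\it $\zeta$-neighbour\/} is a neighbour along an edge of colour $\zeta$. In this section a set $U$ of vertices is {\it $\zeta$-rich\/} if:
\begin{itemize}
\item[(i)] for every tail $P\in U$, $\beta<\sup P$ and $Z\in[\kappa^+]^{<\kappa}$, there is a $\zeta$-neighbour $[\alpha,\varepsilon)\in U$ of $P$ with
\begin{equation}\label{down}
\beta<\alpha<\varepsilon<\sup P,\qquad[\alpha,\varepsilon]\cap Z=\emptyset;
\end{equation}
\item[(ii)] for every interval $[\alpha,\varepsilon)\in U$, $\beta<\alpha$ and $\gamma<\kappa^+$, there is a $\zeta$-neighbour $P\in U$ of the interval with
\begin{equation}\label{up}
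\sup P>\gamma,\qquad P\cap\gamma\subseteq[\beta,\varepsilon).
\end{equation}
\end{itemize}

\fact{A} There is a nonempty $\zeta$-rich set for some $\zeta<\lambda$.

\fact{B} A nonempty $\zeta$-rich set $U$ contains an induced $\T_\kappa$ of colour $\zeta$.

\begin{proof}[Proof of Fact B]
First let $P\in U$ be a tail and $\gamma<\sup P$. For $i<\kappa$ put $\beta_i=\sup(\{\gamma\}\cup\{\varepsilon_k:k<i\})$, and choose a $\zeta$-neighbour $[\alpha_i,\varepsilon_i)\in U$ of $P$ with $\beta_i<\alpha_i<\varepsilon_i<\sup P$ and $\varepsilon_i$ least possible. To see that there is a candidate, apply (i) to $\gamma$ and the closed set $Z=\{\beta_k:k\le i\}$. The resulting $[\alpha,\varepsilon]$ cannot lie between $\beta_k$ and $\beta_{k+1}=\varepsilon_k$ for $k<i$, by the minimality of $\varepsilon_k$. So it lies above $\beta_i$. Call $[\beta_i,\varepsilon_i)$ the {\it block\/} of the $i$th interval. These blocks are disjoint subsets of $[\gamma,\sup P)$.

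Now assign tails $P_t\in U$ to the nodes of even length, in the order of the listing. At $t$, let $\gamma_t<\kappa^+$ be the supremum of the union of all earlier tails. For the empty node take any tail in $U$; one exists by (ii). Otherwise $t_*$ already has an interval and a block, and (ii) gives a $\zeta$-neighbour $P_t$ with $\sup P_t>\gamma_t$ such that $P_t\cap\gamma_t$ lies in that block. In either case, apply the first paragraph to $P_t$ and $\gamma_t$, and assign the resulting intervals and blocks to the children of $t$.

The sets $[\gamma_t,\sup P_t)$ are pairwise disjoint, and hence so are all the blocks. It follows that $P_t$ meets only the intervals assigned to the parent and the children of $t$.
\end{proof}

\begin{proof}[Proof of Fact A]
Suppose not. For each $\zeta$, delete all the vertices one at a time as in Section~3, recording witnesses to the failure of (i) or (ii). Take suprema and unions of these witnesses over $\zeta$. As $\cf\kappa>\lambda$, this gives $\beta(P)<\sup P$ and $Z(P)\in[\kappa^+]^{<\kappa}$ for each tail $P$, and $\beta(I)<\min I$ and $\gamma(I)<\kappa^+$ for each interval $I$. No edge $\{I,P\}$ can satisfy both (\ref{down}) for $\beta(P),Z(P)$ and (\ref{up}) for $\beta(I),\gamma(I)$. For in the deletion process belonging to its colour, neither end could have been deleted first. We now find such an edge.

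For each $\alpha\in S$, the function $\varepsilon\mapsto\beta([\alpha,\varepsilon))$ takes some value below $\alpha$ unboundedly often. By Fodor's lemma there is $\beta^*$ such that ${\cal J}=\{I:\beta(I)=\beta^*\}$ is large. Choose $F(\varepsilon)\in(\varepsilon,\kappa^+)$ above $\gamma(I)$ for all $I$ with right end $\varepsilon$. Let $E$ be a club of ordinals of the form $M\cap\kappa^+$, where $M$ is a model with $\kappa+1\subseteq M$ and $\beta^*,{\cal J},F\in M$.

Take $\delta$ from $(\dagger)$ and put $P=L_\delta\setminus\beta^*$. Take $\beta',\eta$ as in $(\dagger)$ for $\max(\beta^*,\beta(P))$ and $Z(P)$. Apply Lemma~\ref{gap} with $\nu=\kappa$ and $C=P\cap[\beta',\eta)$. It gives $I=[\alpha,\varepsilon)\in\cal J$ which meets $P$, such that
\[ \beta'<\alpha<\varepsilon<F(\varepsilon)<\eta,\qquad P\cap[\varepsilon,F(\varepsilon))=\emptyset. \]
The edge $\{I,P\}$ satisfies both conditions. This proves Theorem~\ref{bip}.
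\end{proof}

\begin{proof}[Proof of Theorem~\ref{table}]
The case $\cf\kappa>2^\lambda$ is covered by Theorem~\ref{main} and Section~\ref{sing}. So let $\cf\kappa\le2^\lambda$.

Both numbers are nondecreasing in $\kappa$. The upper bound for $\T(\kappa)$ therefore follows from Theorem~\ref{main} at $\max(\kappa,2^\lambda)^+$. For $\T_\kappa$, use Theorem~\ref{bip} at $\kappa$ if $\cf\kappa>\lambda$, Theorem~\ref{main} at $\kappa^+$ if $\kappa\ge2^\lambda$, and Theorem~\ref{bip} at $\max(\kappa,\lambda)^+$ in the remaining case.

The lower bounds use the classical first-difference colouring. Label the points of a linear order of size at most $2^\lambda$ by distinct functions $\lambda\to2$. For $x<y$, let $\Delta(x,y)$ record the first place where the labels differ and the value of the label of $x$ there. This uses $\lambda$ colours, and $\Delta(x,y)\ne\Delta(y,z)$ for $x<y<z$. In particular there are no monochromatic triangles, so $r(\T(\kappa),\lambda)>2^\lambda$.

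Next consider any graph on $\kappa$. Split $\kappa$ into $\cf\kappa$ consecutive bounded intervals. Colour the edges between intervals by applying $\Delta$ to the intervals, and give all other edges one extra colour. A monochromatic subgraph with all degrees equal to $\kappa$ would contain a path $x<y<z$ through three different intervals, which is impossible. So both numbers exceed $\kappa$.

Finally, let $\cf\kappa\le\lambda$ and $\kappa<2^\lambda$, and consider any graph on $\max(\kappa,\lambda)^+\le2^\lambda$. Partition each vertex $\beta$, as a set of ordinals, into at most $\lambda$ pieces of size less than $\kappa$. Colour an edge $\alpha<\beta$ by $\Delta(\alpha,\beta)$ together with the index of the piece of $\beta$ containing $\alpha$. In the colour of this edge, $\beta$ has no neighbour above it and fewer than $\kappa$ below it. So there is no monochromatic $\T_\kappa$.
\end{proof}

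\section{The case of a finite graph}

We prove Theorem~\ref{finite}. Let both sides of $H$ be copies of $\mathbb F_2^8$, with $x$ joined to $y$ when $x\cdot y=1$. In a graph with linearly ordered vertices, a {\it pattern\/} consists of vertices $\xi_0<\xi_1<\xi_2<\xi_3$ and $v,w_0,w_1>\xi_3$ such that $v$ is adjacent to all four $\xi_k$, and $w_i$ is adjacent to $\xi_k$ exactly when $k\ne i$. The pattern is {\it monochromatic\/} if these ten edges have one colour. Since $2^\lambda=\lambda^+$ in $L$, two facts suffice.

\fact{A} If $V=L$, every graph on $\lambda^{++}$ has a $\lambda$-colouring of its edges with no monochromatic pattern.

\fact{B} Under every linear ordering of its vertices, $H$ contains a pattern.

\begin{proof}[Proof of Fact B]
Take the shortest initial segment containing $128$ vertices of one side. These include seven linearly independent vectors. At least $129$ vertices of the other side lie above the segment. At most two of them have any given neighbourhood among the seven vectors, so at least $65$ neighbourhoods occur. As $65>\sum_{k\le3}\binom7k$, the Sauer--Shelah lemma \cite{Sa,Sh72} gives four of the seven vectors on which all sixteen neighbourhoods occur.
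\end{proof}

Fact A uses two consequences of $V=L$, both going back to Jensen (see \cite{De}). The first is $\diamondsuit^*(\lambda^+)$. It gives families ${\cal A}_\delta\subseteq{\cal P}(\delta)$ $(\delta<\lambda^+)$, each of size at most $\lambda$, such that for every $A\subseteq\lambda^+$ we have $A\cap\delta\in{\cal A}_\delta$ for a club of $\delta$. We may assume ${\cal A}_0=\{\emptyset\}$.

The second is a neat simplified $(\lambda^+,1)$-morass in the sense of Velleman \cite{Ve}; see also \cite{Ir}. It provides ordinals $\varphi_\alpha$ $(\alpha\le\lambda^+)$ and sets ${\cal F}_{\alpha\beta}$ $(\alpha<\beta\le\lambda^+)$ of increasing maps $\varphi_\alpha\to\varphi_\beta$ with the following properties. The last is \cite[Lemma 3.2]{Ve}.
\begin{itemize}
\item[(M0)] $\varphi_0=1$, $\varphi_{\lambda^+}=\lambda^{++}$, and $\varphi_\alpha<\lambda^+$ for $\alpha<\lambda^+$.
\item[(M1)] ${\cal F}_{\alpha\gamma}=\{g\circ f:f\in{\cal F}_{\alpha\beta},\ g\in{\cal F}_{\beta\gamma}\}$ for $\alpha<\beta<\gamma$.
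\item[(M2)] ${\cal F}_{\alpha,\alpha+1}=\{{\rm id},h\}$, where $h|\sigma={\rm id}$ and $h(\sigma)\ge\varphi_\alpha$ for some $\sigma<\varphi_\alpha$.
\item[(M3)] For limit $\gamma$, any two of the maps into $\varphi_\gamma$ factor, as in (M1), through a common $g\in{\cal F}_{\beta\gamma}$ with $\beta<\gamma$.
\item[(M4)] For $\gamma>0$, the ranges of the maps in $\bigcup_{\beta<\gamma}{\cal F}_{\beta\gamma}$ cover $\varphi_\gamma$.
\item[(M5)] If $f,g\in{\cal F}_{\alpha\beta}$ and $f(x)=g(y)$, then $x=y$ and $f|x=g|x$.
\end{itemize}

The function $e$ below refines the usual function which assigns to a pair the first level of the morass at which it appears (compare \cite{Mo}). The point of the lemma is that $d$ controls $e$ using only $\lambda$ colours.

\begin{lemma}\label{morass}
Given such a morass, there are $e(\xi,v)<\lambda^+$ and $d(\xi,v)<\lambda$, for $\xi<v<\lambda^{++}$, such that:
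\begin{itemize}
\item[\rm(a)] for each $v$, the map $\xi\mapsto e(\xi,v)$ is injective on $v$;
\item[\rm(b)] if $\xi<\eta<\min(v,w)$ and $d$ is constant on $\{\xi,\eta\}\times\{v,w\}$, then $e(\xi,v)=e(\xi,w)$;
\item[\rm(c)] if $\xi,\xi'\le\eta<\min(v,w)$ and
\[ e(\xi,v)=e(\xi,w)\ge\max\{e(\xi',v),e(\eta,v),e(\eta,w)\}, \]
then $e(\xi',v)=e(\xi',w)$.
\end{itemize}
\end{lemma}

\begin{proof}
By recursion on $\alpha\le\lambda^+$ we define ordinals $e_\alpha(\xi,v)$ and sets $D_\alpha(\xi,v)\in[\lambda]^\lambda$ for {\it all\/} ordered pairs from $\varphi_\alpha$, so that the morass maps preserve both functions. Put $e_0(0,0)=0$ and $D_0(0,0)=\lambda$. At limit stages, preservation determines the functions unambiguously, by (M3) and (M4).

At stage $\alpha+1$, take $h,\sigma$ from (M2). Then $\varphi_{\alpha+1}$ is the union of the consecutive sets
\[ R=[0,\sigma),\qquad P=[\sigma,\varphi_\alpha),\qquad Q=h[P]. \]
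Let $\pi:\varphi_{\alpha+1}\to\varphi_\alpha$ be the common left inverse of ${\rm id}$ and $h$. Preservation determines all values except those on the {\it new\/} pairs, the members of $(P\times Q)\cup(Q\times P)$. There are at most $\lambda$ new pairs. Give them distinct $e_{\alpha+1}$-values in the ordinal interval $[\lambda\cdot(\alpha+1),\lambda\cdot(\alpha+2))$, and give them pairwise disjoint sets
\[ D_{\alpha+1}(\xi,v)\subseteq D_\alpha(\pi\xi,\pi v) \]
of size $\lambda$. These sets can be chosen by a recursion of length $\lambda$. Finally put $e=e_{\lambda^+}$ and $d(\xi,v)=\min D_{\lambda^+}(\xi,v)$.

For $\xi<v$, let the {\it level\/} of $(\xi,v)$ be the least $\alpha$ such that some member of ${\cal F}_{\alpha\lambda^+}$ has both points in its range. The preimage is then a new pair, so $\lambda\cdot\alpha\le e(\xi,v)<\lambda\cdot(\alpha+1)$. By (M1) and (M5):
\begin{quote}
$(\ddagger)$ If $\xi<v$, the pair $(\xi,v)$ has level at most $\alpha$, $f\in{\cal F}_{\alpha\lambda^+}$ and $v\in\ran f$, then $\xi\in\ran f$.
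\end{quote}
Since new pairs receive distinct values, (a) follows.

For (c), let $\alpha$ be the level of $(\xi,v)$. The pairs $(\xi,v)$ and $(\xi,w)$ are the images of one new pair $(\bar\xi,\bar v)$ under maps $f,g\in{\cal F}_{\alpha\lambda^+}$. By $(\ddagger)$, we have $\xi',\eta\in\ran f$ and $\eta\in\ran g$. By (M5) there is $x$ with $f(x)=g(x)=\xi'$. So $e(\xi',v)=e_\alpha(x,\bar v)=e(\xi',w)$.

For (b), we prove by induction on $\alpha$ that $e_\alpha(\xi,v)=e_\alpha(\xi,w)$ whenever $\xi<\min(\eta,v,w)$ and
\[ D_\alpha(\xi,v)\cap D_\alpha(\eta,v)\cap D_\alpha(\xi,w)\cap D_\alpha(\eta,w)\ne\emptyset. \]
This is vacuous at $0$. At a limit stage, all four points lie in the range of one map. At a successor stage there are three cases.
\begin{itemize}
\item Suppose $\xi\in R$. Applying $\pi$ can only enlarge the four sets, keeps $\xi$ below the other three points, and preserves the two $e$-values. So the induction hypothesis applies.
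\item Suppose $\xi,\eta$ both lie in $P$, or both lie in $Q$. Then $v$ lies in the same part, since otherwise $(\xi,v)$ and $(\eta,v)$ would be distinct new pairs. The same holds for $w$. So all four points lie in the range of one map, and the induction hypothesis applies.
\item Suppose $\xi\in P$ and $\eta\in Q$. Then one of $(\xi,v),(\eta,v)$ is new, and so is one of $(\xi,w),(\eta,w)$. The sets assigned to these new pairs meet, so the pairs coincide. Hence $v=w$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Fact A]
For each vertex $v$ put
\[ A_v=\{e(\xi,v):\xi<v,\ \xi\text{ adjacent to }v\}. \]
Take a club $E_v\subseteq\lambda^+$ containing $0$ such that $A_v\cap\delta\in{\cal A}_\delta$ for $\delta\in E_v$. For $\nu<\lambda^+$ let $\delta_v(\nu)=\max(E_v\cap(\nu+1))$. Choose $p_v:\lambda^+\to\lambda$ injective on each fibre of $\delta_v$, and choose injections $q_\nu:\bigcup_{\delta\le\nu}{\cal A}_\delta\to\lambda$. Give an edge $\xi<v$ the colour
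\[ \big(d(\xi,v),\ p_v(\nu),\ q_\nu(A_v\cap\delta_v(\nu))\big),\qquad\text{where }\nu=e(\xi,v). \]

Suppose there is a monochromatic pattern. Choose $k\le2$ so that $\nu=e(\xi_k,v)$ is largest. Choose $i\in\{0,1\}\setminus\{k\}$, and put $w=w_i$ and $\nu'=e(\xi_i,v)$. Thus $\nu'<\nu$ by (a).

Both $v$ and $w$ are adjacent to $\xi_k$, $\xi_2$ and $\xi_3$. By (b) with $\eta=\xi_3$, we have $e(\xi_k,w)=\nu$ and $e(\xi_2,w)=e(\xi_2,v)\le\nu$. By (c) with $\eta=\xi_2$, it follows that $e(\xi_i,w)=\nu'$.

The second components of the colours give $p_v(\nu')=p_v(\nu)$, so $\nu'<\delta_v(\nu)$. The third components, for the edges $\xi_kv$ and $\xi_kw$, give
\[ \nu'\in A_v\cap\delta_v(\nu)=A_w\cap\delta_w(\nu). \]
Hence $e(\xi_i,w)\in A_w$, and (a) shows that $\xi_i$ is adjacent to $w_i$. This contradicts the definition of a pattern, and Theorem~\ref{finite} is proved.
\end{proof}

\end{document}
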